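# $C^{1,1}$ regularity for fully nonlinear free transmission problems with ordered operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equations driven by one elliptic operator where the solution is positive and by another where it is negative. Pimentel and Santos proved $C^{1,1}$ regularity when the negative phase has small density. We remove all assumptions on the phases and use instead an order condition on the operators. In the plane, this condition alone gives $C^{1,1}$ estimates, and for homogeneous operators it is also necessary. In higher dimensions we prove the estimate for ordered pairs near a convex operator with a differentiable zero cone.

## 1. Introduction

Let $\mathcal S$ be the space of symmetric $d\times d$ matrices, $d\ge2$, with inner product $A:B=\operatorname{tr}AB$ and the associated norm. We call $F:\mathcal S\to\mathbb R$ *elliptic* if
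$$\lambda\operatorname{tr}N\le F(M+N)-F(M)\le\Lambda\operatorname{tr}N\qquad (N\ge0).$$
Constants depending only on $d,\lambda,\Lambda$ are *universal*. We consider bounded functions $u\in W^{2,d}_{\rm loc}(B_1)$ satisfying
$$F_1(D^2u)=0\ \text{ a.e. in }\{u>0\},\qquad F_2(D^2u)=0\ \text{ a.e. in }\{u<0\}.\tag{1}$$
No equation is imposed on $\{u=0\}$. With $F_i=G_i-1$ and $G_i(0)=0$, this is the problem of Pimentel and Santos:
$$G_1(D^2u)\chi_{\{u>0\}}+G_2(D^2u)\chi_{\{u<0\}}=1\quad\text{in }\{u\ne0\}.\tag{2}$$

### Previous results

The main theorem of [PS1] gives $C^{1,1}$ regularity for (2) when the $G_i$ are convex and homogeneous and
$$|\{u<0\}\cap B_r(x)|\le c_*r^d\quad\text{for all free boundary points }x\text{ and all }r<1/2,\tag{3}$$
with $c_*$ small. This is a one-phase condition. Indeed, touching $\partial\{u<0\}$ with a ball contained in $\{u<0\}$ shows that (3), with $c_*<|B_1|/2$, forces $u\ge0$ or $u<0$ throughout $B_1$.

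For two different operators, the later results stop short of $C^{1,1}$.

- The published version [PS2] proves $C^{1,\text{Log-Lip}}$ regularity under a closeness condition on the operators. Under further conditions it proves quadratic growth at branch points.
- Pimentel and Święch [PSw] prove existence, and $W^{2,p}$ estimates for operators close to a convex one. Boundary estimates appear in [JPS].
- The survey [BPU] describes regularity around two-phase points as open.

$C^{1,1}$ estimates are known in two special cases.

- For a single convex operator, $G_1=G_2$, they are due to Figalli and Shahgholian [FS], following [ALS] for the Laplacian. See also [IM].
- For $\Delta u=f_+\chi_{\{u>0\}}+f_-\chi_{\{u<0\}}$ with $f_+>f_-$, see Uraltseva [U], Shahgholian [S], and Indrei, Minne and Nurbekyan [INM]. The estimate can fail when the jump has the opposite sign [AW].

### New results

For a constant $K\ge0$, our hypothesis is
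$$|F_i(0)|\le K,\quad\text{and no }M\text{ with }|M|>K\text{ satisfies }F_2(M)<0<F_1(M).\tag{O}$$
The second requirement holds, for example, if $F_1\le F_2$. Adding small multiples of $I$ shows that it gives, for $|M|>K$,
$$F_2(M)\le0\Rightarrow F_1(M)\le0,\qquad F_1(M)\ge0\Rightarrow F_2(M)\ge0.$$

**Theorem 1.** Let $d=2$, and let $F_1,F_2$ be elliptic and satisfy (O). Every solution of (1) satisfies
$$\|D^2u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+K\big),\tag{4}$$
with $C$ universal.

No density, convexity, homogeneity, smoothness or closeness assumption is made.

**Theorem 2.** Let $d\ge2$. Let $F$ be elliptic, convex, positively homogeneous of degree one, and differentiable at every $M\neq0$ with $F(M)=0$. There are $\varepsilon,C>0$, depending only on $F,\lambda,\Lambda$, with the following property. If $F_1,F_2$ are elliptic, satisfy (O), and each $F_i-F$ is $\varepsilon$-Lipschitz on $\{|M|\ge K\}$, then every solution of (1) satisfies (4).

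If $F_1=F_2$, differentiability is not needed.

Under (3) only one operator is active, so Theorem 2 contains the main theorem of [PS1]. It also allows $F_1-F_2$ to be unbounded. An example is (2) with $G_i(M)=\operatorname{tr}M+\beta_i|M|$, where $0\le\beta_1<\beta_2<1$ and $\beta_2$ is close to $\beta_1$.

**Theorem 3 (sharpness).** Let $d=2$, and let $G_1,G_2$ be elliptic and positively homogeneous of degree one.

**(a)** Suppose $G_2(M)<0<G_1(M)$ for some $M$. Then (1) with $F_i=G_i$ has a nonzero solution that is homogeneous of some degree $\gamma\in(1,2)$. Hence, for homogeneous $F_1,F_2$, all solutions of (1) are locally $C^{1,1}$ **if and only if** (O) holds.

**(b)** Suppose in addition that each $G_i$ is $C^1$ near its nonzero zeros. Then (2) has a solution that is not $C^{1,\alpha}$ at the origin for any $\alpha>\gamma-1$.

**(c)** Let $G_i(M)=A_i:M$. All solutions of (2) are locally $C^{1,1}$ if and only if $A_2=cA_1$ with $c\ge1$. This is exactly condition (O) for $F_i=G_i-1$.

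Section 4 also shows that (O) cannot be dropped from Theorem 2 in any dimension.

**Corollary 4 (two-phase obstacle problem).** Let $G$ be elliptic and let $f_+\ge f_-$ be constants. If $d\ge3$, assume that $G$ is convex and that $F(M)=\lim_{t\to\infty}G(tM)/t$ is $C^1$ away from $0$. Then $W^{2,d}$ solutions of
$$G(D^2u)=f_+\chi_{\{u>0\}}+f_-\chi_{\{u<0\}}$$
are locally $C^{1,1}$.

*Proof.* Take $F_1=G-f_+\le F_2=G-f_-$. For $d=2$, use Theorem 1. For $d\ge3$, subgradients of the convex functions $G(t\,\cdot)/t$ converge to $DF$ uniformly on the unit sphere. Thus $G-F$ is $\varepsilon$-Lipschitz outside a large ball, and Theorem 2 applies. ∎

We do not know whether the closeness and differentiability assumptions in Theorem 2 can be removed when $d\ge3$.

Throughout, $a$ denotes a uniformly elliptic matrix, or a measurable field of such matrices, with universal bounds. We often use that $F(M)-F(N)=a:(M-N)$ for some such $a$, and that $D^2u=0$ a.e. on $\{u=0\}$.

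## 2. Proof of Theorem 1

We compare $u$ with a piecewise quadratic function on the universal cover of a punctured disc. By (O), this function changes sign fewer than four times per turn on average. A point of excessive growth of $u$ would force at least four sign changes per turn. Counting nodal lines is a classical planar method, and [CDS] uses planar topology to prove Lipschitz bounds in two-phase problems.

### 2.1. Planar tools

We use two standard facts [Ca, AIM].

**(P1)** There is a universal $p>2$ such that, for $2\le q\le p$, every $w\in W^{2,2}_{\rm loc}(B_1)$ with $|a:D^2w|\le f$ satisfies
$$\|w\|_{W^{2,q}(B_{1/2})}\le C\big(\|w\|_{L^2(B_1)}+\|f\|_{L^q(B_1)}\big).$$
For $q=p$ and $w\in W^{2,p}_{\rm loc}$, interpolation gives the same estimate when $|a:D^2w|\le f+b|Dw|$. The constant then depends also on $\|b\|_{L^p}$.

**(P2)** If $a:D^2w=0$, then $w_{x_1}-iw_{x_2}$ is quasiregular. So either $Dw$ is constant, or its zeros are isolated and have negative index.

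We also use Bendixson's formula [H, Ch. VII, §9]. If a continuous planar vector field has unique trajectories, the index of an isolated zero is $1+(n_e-n_h)/2$. Here $n_e$ and $n_h$ count the elliptic and hyperbolic sectors.

**Lemma 5.** Let $h\in W^{2,2}_{\rm loc}(\mathbb R^2)$ be nonzero, with $a:D^2h=0$, $h(0)=0$ and $Dh(0)=0$. There are $s>0$ and four compact paths in $\{|x|\ge s\}$ such that:

- they start at four cyclically ordered points of $\partial B_s$;
- $h$ has strict signs $+,-,+,-$ along them;
- $|h|>\max_{\overline B_s}|h|$ at their terminal points.

*Proof.* By (P2), the origin is an isolated zero of $V=|x|(-h_{x_2},h_{x_1})$ with negative index. Trajectories near the origin are unique. Away from $0$ they follow regular level curves of $h$ with nonzero speed, and at $0$ we have $|V|\le C|x|$.

Bendixson's formula gives $n_h\ge4$. Each hyperbolic sector is bounded by two half-trajectories tending to $0$, and each half-trajectory bounds at most two sectors. We therefore obtain four disjoint $C^1$ arcs running from points $z_1,\dots,z_4$ towards $0$. Along them $h=0$ and $Dh\ne0$.

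At each $z_j$ choose a short transversal with endpoints $z_j^\pm$, where $\pm h(z_j^\pm)>0$. Choose $s$ so small that $\overline B_s$ misses these transversals and $\max_{\overline B_s}|h|<|h(z_j^\pm)|$. By Sard's theorem in one variable, we may assume that the arcs meet $\partial B_s$ transversally.

Follow each arc from $z_j$ until it first meets $\partial B_s$, and push this piece slightly to either side. This gives two paths of opposite signs, joining adjacent points of $\partial B_s$ to $z_j^\pm$. The eight starting points exhibit at least four cyclic sign changes. Select four that alternate. ∎

### 2.2. The comparison function

By scaling, assume $\|u\|_\infty\le1$ and $K=1$. Then $|a:D^2u|\le1$, so (P1) bounds $u$ in $W^{2,p}(B_{7/8})$, and hence in $C^1$.

Let $R=1/8$, and take polar coordinates $(r,\theta)$ about a point of $B_{3/4}$. For $\rho\ge1$ and $\alpha<\beta<\alpha+\pi$, define the quadratic form
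$$q_{\alpha,\beta}=\rho r^2\,\frac{\sin(\theta-\alpha)\sin(\beta-\theta)}{\sin(\beta-\alpha)}.$$
It is positive for $\alpha<\theta<\beta$, and its angular derivatives on the two edges are $\rho r^2$ and $-\rho r^2$. In axes rotated by $\alpha$,
$$D^2q_{\alpha,\beta}=\rho\begin{pmatrix}0&1\\1&-2\cot(\beta-\alpha)\end{pmatrix}.\tag{5}$$
This matrix increases with $\beta$. Note also that $q_{\beta,\alpha+\pi}=-q_{\alpha,\beta}$.

Fix $0<\eta\le1$. Put $\theta_0=0$, and define the subsequent angles by
$$F_1(D^2q_{\theta_{2j},\theta_{2j+1}})=0,\qquad F_2(-D^2q_{\theta_{2j+1},\theta_{2j+2}})=-\eta.$$
By (5) and ellipticity, these angles exist, are unique, and satisfy
$$c\le\theta_{j+1}-\theta_j\le\pi-c,\tag{6}$$
with $c>0$ universal.

The function $\beta\mapsto F_2(-D^2q_{\theta_{2j+1},\beta})$ is decreasing. At $\beta=\theta_{2j}+\pi$ it equals $F_2(D^2q_{\theta_{2j},\theta_{2j+1}})$, which is nonnegative by (O). It is $C\rho$-Lipschitz for openings in the range (6). Therefore
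$$\theta_{2j+2}-\theta_{2j}\ge\pi+\delta_0,\qquad \delta_0=\frac{\eta}{C\rho}>0.\tag{7}$$

On the flat surface $\Sigma=\{0<r\le R,\ \theta>0\}$, where $\theta$ is a real variable, define
$$v=(-1)^jq_{\theta_j,\theta_{j+1}}\quad\text{for }\theta_j\le\theta\le\theta_{j+1}.$$
The gradients match across the rays, so $v$ is locally $C^{1,1}$. Also $|v|\le C\rho r^2$. Lift $u$ to $\Sigma$ and put $w=u-v$.

By (6) and the $C^1$ bound on $u$, we can fix a universal $\rho$ so large that $w(R,\cdot)$ has at most one zero near each $\theta_j$ and no other zeros. Then (7) gives
$$\#\{\theta\in J:w(R,\theta)=0\}\le\frac{2|J|}{\pi+\delta_0}+C\tag{8}$$
for every bounded interval $J\subset(0,\infty)$.

By (O), we have $F_1(D^2v)\le0$ and $F_2(D^2v)\ge-\eta$ in every sector. We claim that, for a suitable field $a$,
$$a:D^2(\pm w)\ge-\eta\quad\text{a.e. in }\{\pm w>0\}.\tag{9}$$
The possible cases are as follows.

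- If $w>0$ and $u>0$, then $F_1(D^2u)-F_1(D^2v)\ge0$.
- If $w>0$ and $u<0$, then $v<0$, so $F_2(D^2u)-F_2(D^2v)=\eta$.
- If $w<0$ and $u<0$, then $F_2(D^2v)-F_2(D^2u)\ge-\eta$.
- If $w<0$ and $u>0$, then $v>0$, so $F_1(D^2v)-F_1(D^2u)=0$.
- A.e. on $\{u=0\}$ we have $D^2w=-D^2v$. By (5) and (6), its eigenvalues have opposite signs and comparable sizes. Hence $a:D^2w=0$ for some $a$.

**Lemma 6.** There is a universal $C_*$ with the following property. Given $r_0\in(0,R)$, put $m=\sup_{\{r\le r_0\}}|w|$. There is $L=L(r_0,\eta)$ such that every point $z$ with
$$r(z)<R,\qquad\theta(z)>L,\qquad |w(z)|>m+C_*\eta$$
can be joined to $\{r=R\}$ by a path in $\{|w|>m,\ |\theta-\theta(z)|<L\}$.

*Proof.* Suppose $w(z)>0$; the other case is symmetric. Let $U$ be the component containing $z$ of
$$\{w>m,\ r<R,\ |\theta-\theta(z)|<L\}.$$
It lies in $\{r>r_0\}$. Set
$$b=m+\|w\|_\infty\frac{(\theta-\theta(z))^2}{L^2}+C_*\eta(1-r^2).$$
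For $L\ge1$, the Hessian of the middle term is bounded by $C/(Lr_0^2)$ on $U$. Choosing first $C_*$ and then $L$ gives $a:D^2b\le-2\eta$. By (9), $a:D^2(w-b)\ge\eta$ a.e. in $U$.

Bony's maximum principle [B] excludes an interior maximum of $w-b$. Since $(w-b)(z)>0$, there is a point of $\partial U$ where $w>b$. At that point $w>m$ and $|\theta-\theta(z)|<L$, so it lies on $r=R$. A small half-disc about it meets $U$, which gives the required path. ∎

### 2.3. Growth at the zero set

**Proposition 7.** If $x_0\in B_{3/4}$ and $u(x_0)=0$, then
$$\sup_{B_r(x_0)}|u|\le C\big(r^2+r|Du(x_0)|\big)\qquad(0<r\le R).$$

*Proof.* Suppose not. Then there are normalized solutions $u_k$, possibly for different operators, violating the bound with $C=k$. Translate their centers to $0$. Let $r_k\le R$ be the largest radius for which
$$S_k:=\sup_{B_{r_k}}|u_k|\ge k\big(r_k^2+r_k|Du_k(0)|\big).$$
Then $r_k\to0$. The functions $h_k(x)=u_k(r_kx)/S_k$ satisfy
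$$h_k(0)=0,\qquad |Dh_k(0)|\le\frac1k,\qquad |a_k:D^2h_k|\le\frac1k,\qquad \sup_{B_1}|h_k|=1.$$
By maximality of $r_k$, we also have $\sup_{B_t}|h_k|\le t^2$ for $1\le t\le R/r_k$.

By (P1), a subsequence converges in $C^1_{\rm loc}$ to a nonzero $h\in W^{2,p}_{\rm loc}(\mathbb R^2)$. The Pucci inequalities $\mathcal M^-(D^2h)\le0\le\mathcal M^+(D^2h)$ hold in the viscosity sense, hence a.e. Thus Lemma 5 applies to $h$.

Dilate its four paths by $r_k$, and put $r_0=sr_k$. On these paths and on $\{r\le r_0\}$, the comparison function satisfies $|v|\le Cr_k^2=o(S_k)$, uniformly in $\eta$ and $\theta$.

Fix $k$ large and then $\eta$ small. Every lift of each path to $\Sigma$ carries the corresponding strict sign of $w=u_k-v$. Moreover, $|w|>m+C_*\eta$ at its terminal point.

Take the lifts in $N$ consecutive turns, starting at a sufficiently large $\theta$, and extend them by Lemma 6. We obtain $4N$ paths crossing the strip $r_0\le r\le R$. Consecutive paths have opposite signs, so they are disjoint. Their endpoints on $r=R$ therefore have the same order as their starting points.

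These endpoints lie in an interval of length $2\pi N+L'$, with $L'$ independent of $N$. By (8),
$$4N-1\le\frac{2(2\pi N+L')}{\pi+\delta_0}+C.$$
This is false for large $N$. ∎

### 2.4. The Hessian bound

First let $x_0\in B_{3/4}$ satisfy $u(x_0)=0$ and $g=|Du(x_0)|>0$. We claim that, for a universal $c>0$,
$$|D^2u|\le C\quad\text{a.e. in }B_{cg}(x_0).\tag{10}$$

Choose a universal $c'\le1$ with $r=c'g\le R$, and set $\tilde u=u(x_0+r\,\cdot)/(rg)$. Proposition 7 bounds $\tilde u$ on $B_1$. We have $D^2\tilde u=c'D^2u$ and, after a rotation, $D\tilde u(0)=e_2$. By (P1), $\tilde u_{x_2}\ge1/2$ in a ball of universal radius.

Define $\psi$ on a square of universal size by $\tilde u(x,\psi(x,t))=t$. It has a universal $W^{2,p}$ bound, and $\psi_t$ is bounded above and below by positive constants. Equation (1) becomes
$$F_{i(t)}\big(-\psi_t^{-1}J^TD^2\psi\,J\big)=0,\qquad 
J=\begin{pmatrix}1&0\\-\psi_x/\psi_t&1/\psi_t\end{pmatrix},$$
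where $i(t)$ depends only on the sign of $t$.

The difference quotients $h=(\psi(x+\tau,t)-\psi(x,t))/\tau$ are uniformly bounded. Subtracting the equations at the two points gives
$$|a:D^2h|\le C|D^2\psi|\,|Dh|.$$
By (P1), with a smaller $p>2$ if necessary, $Dh$ is uniformly bounded on a smaller square. Hence $\psi_{xx}$ and $\psi_{xt}$ are bounded. The equation then bounds $\psi_{tt}$. This proves (10).

Inside one phase, difference quotients of $u$ solve $a:D^2h=0$. If $u$ does not vanish in $B_\delta(x)$, then (P1) therefore gives
$$\|D^2u\|_{L^\infty(B_{\delta/4}(x))}\le C\Big(1+\delta^{-2}\sup_{B_\delta(x)}|u|\Big).\tag{11}$$

Now let $x\in B_{1/2}$ with $u(x)\neq0$, and let $\delta=\operatorname{dist}(x,\{u=0\})$. If $\delta\ge1/16$, apply (11) with radius $1/16$. Otherwise let $x_0$ be a nearest zero.

- If $\delta<c|Du(x_0)|$, apply (10).
- If $\delta\ge c|Du(x_0)|$, Proposition 7 gives $|u|\le C\delta^2$ on $B_\delta(x)$, and we apply (11).

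Since $D^2u=0$ a.e. on $\{u=0\}$, Theorem 1 follows. ∎

## 3. Proof of Theorem 2

As in [ALS, FS, INM], we follow an approximating quadratic through the scales. For the Laplacian, [INM] shows that its norm decreases once it is large. Here the linearized operator changes with the quadratic, so no single Euclidean norm is adapted to the problem. We use instead a Lyapunov function built from minors of all orders.

In this section $p=2d$, and
$$\|f\|_r=\Big(\frac1{|B_r|}\int_{B_r}|f|^p\Big)^{1/p}.$$

For convex elliptic $H$ with $H(0)=0$, we use the Aleksandrov–Bakelman–Pucci (ABP) estimate and the Evans–Krylov interior $C^{2,\alpha}$ estimate. We also use Caffarelli's $W^{2,p}$ estimate in the following form [CC, CCKS, W]. Suppose $z\in W^{2,d}_{\rm loc}$ solves $H(D^2z)+\beta(x):D^2z=f$, with $\|\beta\|_\infty$ universally small. Then
$$\|D^2z\|_{3/4}\le C\big(\|z\|_{L^\infty(B_1)}+\|f\|_1\big).\tag{12}$$

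### 3.1. Decay of the Hessian oscillation

**Lemma 8.** Let $P\in\mathcal S$, $z\in W^{2,p}(B_1)$ and $f=F(P+D^2z)-F(P)$. There is $A\in\mathcal S$ such that $F(P+A)=F(P)$ and, for $0<\varrho\le1/4$,
$$|A|\le C_0\|D^2z\|_1,\qquad 
\|D^2z-A\|_\varrho\le C_0\varrho^\alpha\|D^2z\|_1+C_\varrho\|f\|_1.$$
The constants $C_0\ge1$ and $\alpha>0$ are universal.

*Proof.* Subtract an affine function so that $\|z\|_\infty\le C\|D^2z\|_1$. Solve $F(P+D^2h)=F(P)$ in $B_1$ with $h=z$ on the boundary. ABP gives $\|z-h\|_\infty\le C\|f\|_1$.

Let $q$ be the second-order Taylor polynomial of $h$ at $0$, and let $A=D^2q$. Evans–Krylov gives the bound on $A$, and $|h-q|\le C\varrho^{2+\alpha}\|D^2z\|_1$ on $B_{2\varrho}$. Apply (12), rescaled to $B_{2\varrho}$, to $z-q$ with $H=F(P+A+\cdot)-F(P)$. ∎

### 3.2. A corrector and a Lyapunov function

Call a pair of constant matrices $(P,a)$ *admissible* if $P\ne0$, $\lambda I\le a\le\Lambda I$ and $a:P=0$. With $Y$ a standard Gaussian vector in $\mathbb R^d$, define
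$$\tilde P=a^{1/2}Pa^{1/2},\qquad 
\tilde Q=\mathbb E\big[(Y\otimes Y-I)\chi_{\{\tilde PY\cdot Y>0\}}\big],\qquad 
Q(P,a)=a^{-1/2}\tilde Qa^{-1/2}.$$
The map $Q$ is continuous by dominated convergence, and it is homogeneous of degree zero in $P$. Since $|Y|$ and $Y/|Y|$ are independent, $a:Q=\operatorname{tr}\tilde Q=0$.

Diagonalize $\tilde P$, with eigenvalues $p_j$. By symmetry, $\tilde Q$ is diagonal in the same basis. Its entry $q_j$ is the covariance of $Y_j^2$ with the indicator of $\{\sum_l p_lY_l^2>0\}$.

Conditioned on the other variables, this indicator is monotone in $Y_j^2$. If $p_j\ne0$, it is nonconstant with positive probability, because $\tilde P$ has an eigenvalue of the opposite sign. If $p_j=0$, then $q_j=0$. Hence, for some basis $\xi_1,\dots,\xi_d$ of $\mathbb R^d$,
$$P=\sum_j p_j\,\xi_j\otimes\xi_j,\qquad Q=\sum_j q_j\,\xi_j\otimes\xi_j,\qquad \operatorname{sign}q_j=\operatorname{sign}p_j.\tag{13}$$

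**Lemma 9.** For every admissible pair there is $w\in W^{2,p}_{\rm loc}(\mathbb R^d)$ such that
$$a:D^2w=\chi_{\{Px\cdot x>0\}},\qquad \|D^2w\|_1\le C_1,\qquad D^2w(tx)=D^2w(x)+Q\log t\quad(t>0),$$
with $C_1$ universal.

*Proof.* Use the variables $y=a^{-1/2}x$. Let $\chi$ be the indicator of $\{\tilde Pe\cdot e>0\}$ on the unit sphere.

For traceless $A$, the spherical mean of $(Ae\cdot e)\,e\otimes e$ is $2A/(d(d+2))$. It follows that the degree-two spherical harmonic component of $\chi$ is $\chi_2(e)=\frac{d+2}{2}\tilde Qe\cdot e$.

The Fredholm alternative gives a solution of $(\Delta_{S^{d-1}}+2d)\phi=\chi-\chi_2$ with a universal $W^{2,p}$ bound. The function
$$w=|y|^2\phi(y/|y|)+\tfrac12(\tilde Qy\cdot y)\log|y|$$
has the required properties. ∎

**Lemma 10.** There are a universal $c_0>0$ and a Lipschitz, positively homogeneous function $\Psi$ on $\mathcal S$, depending only on $d,\lambda,\Lambda$, with $\Psi(P)\ge|P|$ and the following property. For every admissible $(P_0,a)$,
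$$\Psi\big(P-tQ(P_0,a)\big)\le\Psi(P)-c_0t$$
whenever $P$ is sufficiently close to $P_0$ and $t\ge0$ is sufficiently small.

*Proof.* Let $\sigma_k(P)=e_k(P^2)^{1/(2k)}$, where $e_k$ is the $k$-th elementary symmetric function of the eigenvalues. Put $\sigma_{d+1}=0$. Each $\sigma_k$ is homogeneous of degree one and smooth where positive. Also $\sigma_k\le\sigma_1=|P|$.

Suppose $(P,a)$ is admissible and $P$ has rank $k$, with $p_1,\dots,p_k\ne0$ in (13). Then
$$\sigma_k(P+tQ)^k=\det(\xi_i\cdot\xi_j)_{i,j\le k}\prod_{j\le k}|p_j+tq_j|.$$
Consequently,
$$D\sigma_k(P):Q=\frac{\sigma_k(P)}k\sum_{j\le k}\frac{q_j}{p_j}>0.\tag{14}$$

Set $c_1=1$, and choose $c_2,c_3,\dots$ inductively. Given $c_k$, consider the compact set of admissible pairs with $|P|=1$ and $\sigma_k(P)\ge1/c_k$. On this set $D\sigma_k(P):Q$ is continuous. By (14), it is positive where $\sigma_{k+1}=0$. Choose $c_{k+1}$ so large that it has a positive lower bound on the subset where $\sigma_{k+1}\le c_k/c_{k+1}$.

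Define
$$\Psi=\max_{1\le k\le d}c_k\sigma_k.$$
Near any nonzero matrix, $\Psi$ is a maximum of finitely many smooth functions. By homogeneity it is Lipschitz.

Let $(P_0,a)$ be admissible with $|P_0|=1$, and let $k$ attain the maximum at $P_0$. Then $c_k\sigma_k(P_0)\ge1$ and $c_{k+1}\sigma_{k+1}(P_0)\le c_k$. By construction,
$$c_kD\sigma_k(P_0):Q(P_0,a)\ge2c_0$$
for a universal $c_0>0$. Only these indices can attain the maximum near $P_0$. The conclusion follows by continuity and homogeneity. ∎

### 3.3. One change of scale

We may assume $K>0$. Put $g_i=F_i-F$. These functions have a universal Lipschitz bound, and a segment meets $\{|M|\le K\}$ in length at most $2K$. Hence
$$|g_i(M)-g_i(P)|\le\varepsilon|M-P|+CK.$$
The term $CK$ can be omitted when $|M|,|P|\ge K$.

Let $i(x)=1$ where $u>0$, and $i(x)=2$ elsewhere. For any matrix $P$,
$$F(D^2u)-F(P)+F_i(P)=g_i(P)-g_i(D^2u)+F_i(D^2u).$$
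The last term vanishes a.e. outside $\{u=0\}$. On $\{u=0\}$ we have $D^2u=0$ a.e., and that term is bounded by $K$. Therefore, a.e.,
$$\big|F(D^2u)-F(P)+F_{i(x)}(P)\big|\le
\begin{cases}
\varepsilon|D^2u-P|+CK&\text{for all }P,\\[2pt]
\big(\varepsilon+CK/|P|\big)\,|D^2u-P|&\text{if }|P|\ge2K.
\end{cases}\tag{15}$$

Taking $P=0$, we can write $F(D^2u)+\beta(x):D^2u=f$ with $|\beta|\le\varepsilon$ and $|f|\le CK$. For small $\varepsilon$, (12) gives
$$\|D^2u\|_{L^p(B_{3/4})}\le C(\|u\|_\infty+K).\tag{16}$$

Translate an arbitrary point of $B_{1/2}$ to the origin. Let $\ell$ be the tangent affine function of $u$ there. Let $\nu=D\ell/|D\ell|$, or any unit vector if $D\ell=0$.

For $P$ with $F_2(P)=0$, define the number $s(P)$ and the field $M_P$ by
$$F_1\big(P+s(P)\,\nu\otimes\nu\big)=0,\qquad M_P(x)=P+s(P)\chi_{\{\ell(x)>0\}}\,\nu\otimes\nu.$$
The field $M_P$ is the Hessian of a $C^{1,1}$ function. By ellipticity,
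$$|s(P)|\le C|F_1(P)|\le C(\varepsilon|P|+K).\tag{17}$$

Fix $\kappa=4C_0\operatorname{Lip}\Psi$. Then fix a universal $\varrho\le1/4$ such that, with $\tau=\log(1/\varrho)$,
$$C_0\varrho^\alpha\le\tfrac14,\qquad c_0\tau\ge2\kappa C_1.$$
For $r\le1/4$, define
$$\Phi(r)=\min_{F_2(P)=0}\big\{\Psi(P)+\kappa\|D^2u-P\|_r\big\},$$
$$\tilde\Phi(r)=\min_{F_2(P)=0}\big\{\Psi(P)+\kappa\|D^2u-M_P\|_r\big\},$$
$$\mu(r)=\|\chi_{\{u>0\}}-\chi_{\{\ell>0\}}\|_r\le1.$$
There is $t$ with $F_2(tI)=0$ and $|t|\le CK$. Together with (17), this gives
$$\Phi(r)+K\simeq\tilde\Phi(r)+K\simeq\|D^2u\|_r+K,\tag{18}$$
with universal constants.

**Lemma 11.** If $\varepsilon$ is sufficiently small, depending on $F,\lambda,\Lambda$, the following hold for $r\le1/4$.

**(a)** If $\Phi(r)\ge K/\varepsilon$ and $\sup_{B_r}|\ell|\le\varepsilon r^2\Phi(r)$, then $\Phi(\varrho r)\le\Phi(r)$.

**(b)** If $\tilde\Phi(r)\ge K/\varepsilon$, then $\tilde\Phi(\varrho r)\le(1+\mu(r))\tilde\Phi(r)$.

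*Proof.* Suppose one assertion fails along a sequence with $\varepsilon\to0$. All $o(\cdot)$ terms refer to this sequence, and we pass to subsequences freely.

Rescale so that $r=1$ and the relevant quantity, $\Phi(1)$ or $\tilde\Phi(1)$, equals $1$. The operator $F$ is unchanged by homogeneity, and now $K\le\varepsilon$.

Let $P$ be a minimizer. Put $E=\|D^2u-P\|_1$ in (a), and $E=\|D^2u-M_P\|_1$ in (b). Thus
$$\Psi(P)+\kappa E=1.$$
The numbers $F(P)$, $F_1(P)$ and $s(P)$ all tend to zero.

*Case 1: $E$ stays away from zero, in either (a) or (b).*

Apply Lemma 8 to $z=u-\frac12Px\cdot x$. We have $\|D^2z\|_1=E+o(1)$, and (15) gives $\|f\|_1=o(1)$.

Since $F(P+A)=F(P)$, we have $F_2(P+A)=o(1)$. Choose $P'=P+A+o(1)I$ with $F_2(P')=0$. Then $s(P')=o(1)$, and testing with $P'$ gives
$$\Phi(\varrho),\ \tilde\Phi(\varrho)\le\Psi(P)+\tfrac\kappa4E+\tfrac\kappa4E+o(1)<1.$$
This is a contradiction.

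In the remaining cases, $E\to0$ and $P\to P_0$, where $\Psi(P_0)=1$ and $F(P_0)=0$. Let $a=DF(P_0)$. Euler's identity shows that $(P_0,a)$ is admissible. Since $F$ is convex and differentiable at $P_0$,
$$F(X)-F(X')=a:(X-X')+o(|X-X'|)\quad\text{as }X,X'\to P_0.\tag{19}$$

*Case 2: $E\to0$ in (a).*

Put $\omega=-F_1(P)$. Then $\omega\to0$, and **(O) gives $\omega\ge0$**.

Morrey's inequality and $\sup_{B_1}|\ell|\le\varepsilon$ show that $u\to\frac12P_0x\cdot x$ uniformly. Thus $\chi_{\{u>0\}}\to\chi_0:=\chi_{\{P_0x\cdot x>0\}}$ in $L^p$. By (15),
$$F(D^2u)-F(P)=\omega\chi_0+o(E+\omega)\quad\text{in }L^p(B_1).$$

Let $w$ and $Q$ correspond to $(P_0,a)$ in Lemma 9. By (19) and dominated convergence,
$$F(D^2u-\omega D^2w)=F(D^2u)-\omega\chi_0+o(\omega)\quad\text{in }L^p(B_1).$$
Indeed, the difference quotient is bounded by $C|D^2w|$, and both arguments of $F$ tend to $P_0$ in measure.

Apply Lemma 8 to $z=u-\frac12Px\cdot x-\omega w$. Write $E_*=E+C_1\omega$. Then $\|D^2z\|_1\le E_*$ and $\|f\|_1=o(E_*)$. We obtain $A$ with
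$$F(P+A)=F(P),\qquad |A|\le C_0E_*,\qquad \|D^2z-A\|_\varrho\le\tfrac14E_*+o(E_*).$$

Using $a:Q=0$, (19), and the Lipschitz bound on $g_2$, we find $F_2(P+A-\omega\tau Q)=o(E_*)$. So there is
$$P'=P+A-\omega\tau Q+o(E_*)I\quad\text{with }F_2(P')=0.$$
Lemma 9 gives $\|D^2w+\tau Q\|_\varrho=\|D^2w\|_1\le C_1$. Hence
$$\|D^2u-P'\|_\varrho\le\tfrac14E_*+C_1\omega+o(E_*).$$
Lemma 10 gives
$$\Psi(P')\le\Psi(P)-c_0\tau\omega+\tfrac\kappa4E_*+o(E_*).$$
Since $c_0\tau\ge2\kappa C_1$, these estimates yield
$$\Phi(\varrho)\le\Psi(P)+\tfrac\kappa2E_*-\kappa C_1\omega+o(E_*)=1-\tfrac\kappa2E_*+o(E_*)\le1.$$
This is a contradiction.

*Case 3: $E\to0$ in (b).*

Write $S=s(P)\,\nu\otimes\nu$, so $S\to0$. Uniformly in $Z\in\mathcal S$,
$$F(P+S+Z)-F(P+S)=F(P+Z)-F(P)+o(1)|Z|.\tag{20}$$
For small $|Z|$ this follows from (19). For $|Z|$ bounded away from zero it follows because the two increments differ by at most $C|S|$.

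Choose $z$ with $D^2z=D^2u-M_P$. Apply (20), and apply (15) to each value of $M_P$. This gives
$$F(P+D^2z)-F(P)=-F_{i(x)}(M_P)+o(1)|D^2z|.$$
The first term on the right vanishes where $\chi_{\{u>0\}}=\chi_{\{\ell>0\}}$, and it is $o(1)$ elsewhere. Thus Lemma 8 applies with $\|f\|_1=o(E+\mu)$, where $\mu=\mu(1)$.

Let $A$ be the resulting matrix. Since $F(P+A)=F(P)$, (20) and the Lipschitz bounds on $g_1,g_2$ give
$$F_2(P+A)=o(E),\qquad F_1(P+S+A)=o(E).$$
So there is $P'=P+A+o(E)I$ with $F_2(P')=0$ and $s(P')=s(P)+o(E)$. Then $D^2u-M_{P'}=D^2z-A+o(E)$, and
$$\tilde\Phi(\varrho)\le1-\tfrac\kappa2E+o(E+\mu)\le1+\mu.$$
This is the final contradiction.

If $F_1=F_2$, then $\omega=0$ and $S=0$. Neither (19) nor the corrector is then needed, so differentiability is not used. ∎

### 3.4. Iteration

Fix $\varepsilon$ as in Lemma 11. From now on constants may depend on it. Put $r_n=\varrho^n/4$.

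By (18) and $\|D^2u\|_{\varrho r}\le C\|D^2u\|_r$, there is $K_1=CK\ge K$ such that $\Phi(r)<K/\varepsilon$ implies $\Phi(\varrho r)\le K_1$. The same holds for $\tilde\Phi$.

Let $m$ be the first index, possibly infinite, such that
$$\Phi(r_m)\ge K/\varepsilon\quad\text{and}\quad\sup_{B_{r_m}}|\ell|>\varepsilon r_m^2\Phi(r_m).$$
Lemma 11(a) gives
$$\Phi(r_n)\le\max\{\Phi(r_0),K_1\}\qquad(n\le m).$$

Suppose $m$ is finite, and put $b_n=\max\{\tilde\Phi(r_n),K_1\}$. Then $b_m\le C\Phi(r_m)$. Lemma 11(b) gives
$$b_{n+1}\le(1+\mu(r_n))b_n\le2b_n.$$

By Morrey's inequality, $|u-\ell|\le Cr_n^2b_n$ on $B_{r_n}$. The two indicators defining $\mu(r_n)$ can therefore differ only where $|\ell|\le Cr_n^2b_n$. For a nonzero affine function,
$$\frac{|\{|\ell|\le t\}\cap B_r|}{|B_r|}\le\frac{Ct}{\sup_{B_r}|\ell|},\qquad \sup_{B_{\varrho r}}|\ell|\ge\varrho\sup_{B_r}|\ell|.$$
Hence, for $n\ge m$,
$$\mu(r_n)^p\le\frac{Cr_n^2b_n}{\sup_{B_{r_n}}|\ell|}\le C(2\varrho)^{n-m}.$$
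Since $2\varrho\le1/2$, the product $\prod_{n\ge m}(1+\mu(r_n))$ is bounded. Thus $b_n\le Cb_m$.

In all cases, (16) and (18) give
$$\sup_n\|D^2u\|_{r_n}\le C(\|u\|_\infty+K).$$
The center was arbitrary in $B_{1/2}$, so Lebesgue differentiation proves Theorem 2. ∎

## 4. Proof of Theorem 3

### 4.1. Homogeneous singular solutions

For $v=r^\gamma\phi(\theta)$, in the polar frame,
$$D^2v=r^{\gamma-2}\begin{pmatrix}\gamma(\gamma-1)\phi&(\gamma-1)\phi'\\(\gamma-1)\phi'&\phi''+\gamma\phi\end{pmatrix}.\tag{21}$$
For $1\le\gamma\le2$, ellipticity lets us solve $G_i(D^2v)=0$ for $\phi''$. The resulting ODE is $\pi$-periodic in $\theta$. Its right side is Lipschitz and positively homogeneous in $(\phi,\phi')$, so nonzero solutions have only simple zeros.

Every zero is followed by another within distance $\pi$. For $\gamma=1$, the ODE is $\phi''+\phi=0$. For $\gamma>1$, the inequality $\det D^2v\le0$ says that $\psi=|\phi|^{1/\gamma}$ satisfies $\psi''+\psi\le0$ where it is positive, and Sturm comparison applies.

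Start with $\phi(\alpha)=0$ and $\phi'(\alpha)=1$. Solve the $G_1$-equation until the next zero. Continue in a $C^1$ manner with the $G_2$-equation until the following zero, called $T(\alpha)$. Put $h(\alpha)=\phi'(T(\alpha))>0$. Both $T$ and $h$ depend continuously on $\alpha$, $\gamma$ and the operators.

It suffices to find $\gamma\in(1,2)$ and $\alpha$ with
$$T(\alpha)=\alpha+\pi,\qquad h(\alpha)=1.\tag{22}$$
Then $\phi$ extends to a $\pi$-periodic $C^{1,1}$ function, and $v\in W^{2,2}_{\rm loc}$ is the required solution.

Let $m(\gamma)=\min_\alpha(T(\alpha)-\alpha)$. Clearly $m(1)=2\pi$.

We claim that $m(2)<\pi$. Subtracting a multiple of $I$ from the given matrix, we may assume $G_1(M)=0>G_2(M)$. Then $M$ is indefinite, so it is a positive multiple of some $D^2q_{\alpha,\beta}$. For $\gamma=2$, the ODE solutions are the quadratic forms of §2.2. Since
$$G_2(-D^2q_{\beta,\alpha+\pi})=G_2(D^2q_{\alpha,\beta})<0,$$
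the monotonicity in (5) gives $T(\alpha)<\alpha+\pi$. This proves the claim.

Suppose for the moment that the $G_i$ are smooth on invertible matrices. We show that, for $\gamma>1$,
$$h^2=(T')^{\gamma-2}.\tag{23}$$
Both sides are multiplicative under composition. It therefore suffices to treat one sector, with $T$ the next zero and $h$ the ratio of absolute slopes.

Let $a=DG_i(D^2v)$, written in the polar frame, and put $I=2\int_\alpha^{T}a_{12}/a_{22}\,d\theta$. By (21) and Abel's formula, the angular Wronskian of two $\sigma$-homogeneous solutions of $a:D^2w=0$ is multiplied across the sector by $e^{-(\sigma-1)I}$. We apply this twice.

- Take $v$ and $\partial_\alpha v$, of degree $\gamma$. Their Wronskians at the two edges are $1$ and $h^2T'$. Thus $h^2T'=e^{-(\gamma-1)I}$.
- Take $v_{x_1}$ and $v_{x_2}$, of degree $\gamma-1$. Their Wronskian is $(\gamma-1)^{-1}\det D^2v|_{r=1}$, which equals $-(\gamma-1)\phi'^2$ at a zero of $\phi$. Thus $h^2=e^{-(\gamma-2)I}$.

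Hence $T'=e^{-I}$, and (23) follows.

Choose $\gamma\in(1,2)$ with $m(\gamma)=\pi$, and choose $\alpha$ attaining the minimum. Then $T'(\alpha)=1$, so (23) gives (22).

For general operators, use the approximations
$$G_i^n(M)=\int G_i(B^TMB)\,\zeta_n(B)\,dB,$$
where $\zeta_n$ is a smooth approximate identity at $I\in GL(2)$. They are homogeneous, uniformly elliptic, and smooth on invertible matrices, since congruence orbits of such matrices are open. For large $n$ they satisfy $m_n(2)<\pi$, so they have pairs $(\gamma_n,\alpha_n)$ satisfying (22) and $m_n(\gamma_n)=\pi$.

A subsequential limit satisfies (22) and $m(\gamma)=\pi$. The latter excludes $\gamma=1$ and $\gamma=2$. Together with Theorem 1, this proves (a). ∎

### 4.2. Restoring the right-hand side

Let $v=r^\gamma\phi$ be any homogeneous solution as above. Choose smooth periodic functions $\zeta_1,\zeta_2$ with $\zeta_1\phi'+\zeta_2\phi>0$, for instance mollifications of $\phi'$ and $\phi$.

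For a function $\eta(t,\theta)$ on $\mathbb R\times S^1$, define $u$ in polar coordinates by
$$u\big(e^t,\ \theta-\zeta_1\eta\big)=e^{\gamma t}\phi(\theta)(1+\zeta_2\eta).$$
If $\eta$ is $C^{1,1}$ and small in $C^1$ for $t<t_0$, this defines $u$ on a punctured disc. Its sign is that of $\phi(\theta)$, so the phases are fixed in these coordinates.

Multiplying (2) by $e^{(2-\gamma)t}$ gives an equation
$$\mathcal N(\theta,J\eta)=e^{(2-\gamma)t},\qquad J\eta=(\eta,D\eta,D^2\eta).$$
Here $\mathcal N(\theta,0)=0$. By (21), $r^{2-\gamma}D^2v$ stays in a compact set of nonzero zeros of the relevant $G_i$. Thus $\mathcal N$ is $C^1$ in $J$ near $0$, uniformly in $\theta$.

Write $\mathcal N=\mathcal L\eta+\mathcal R(\theta,J\eta)$, with $\mathcal L$ the linearization. Its coefficients are bounded and depend only on $\theta$. By the chain rule, its principal matrix is $(\zeta_1\phi'+\zeta_2\phi)DG_i(D^2v)$ in the polar frame. So $\mathcal L$ is uniformly elliptic.

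We invert $\mathcal L$ by Kondrat'ev's standard method. Let $\mathcal L(z):H^2(S^1)\to L^2(S^1)$ be obtained by replacing $\partial_t$ with $z$. This is an analytic family of Fredholm operators of index zero. Applying (P1) with $q=2$ to $e^{zt}g(\theta)$ gives, for $0\le\operatorname{Re}z\le1$,
$$\|g''\|_{L^2}+|z|\|g'\|_{L^2}+|z|^2\|g\|_{L^2}\le C\big(\|\mathcal L(z)g\|_{L^2}+\|g\|_{L^2}\big).$$
So $\mathcal L(z)$ is invertible for large $|z|$ in this strip. By the analytic Fredholm theorem, it is invertible except at finitely many points of the strip.

Choose $0<\delta<2-\gamma$ different from the real parts of these points. Plancherel's theorem shows that $\mathcal L:e^{\delta t}W^{2,2}\to e^{\delta t}L^2$ is invertible. Summing the local estimates (P1) over unit strips shows that, for some $p>2$, it is also invertible from
$$X=e^{\delta t}(W^{2,2}\cap W^{2,p})\quad\text{onto}\quad Y=e^{\delta t}(L^2\cap L^p).$$

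Compose $\mathcal R$ with the retraction onto a small ball in the $J$ variable. Its global Lipschitz constant is then as small as we wish. Let $f(t)$ be smooth, equal to $e^{(2-\gamma)t}$ for $t<0$ and zero for $t>1$. The contraction principle gives $\eta\in X$ with
$$\mathcal L\eta+\mathcal R(\theta,J\eta)=f.$$

The solution map from $Y$ to $X$ is Lipschitz and commutes with translations in $t$. Since $f'\in Y$, difference quotients give $\eta_t\in X$. Sobolev embedding now bounds $\eta$, $D\eta$ and $D\eta_t$ by $Ce^{\delta t}$. The equation gives the same bound for $\eta_{\theta\theta}$.

For very negative $t$, the modification of $\mathcal R$ is therefore inactive. We obtain a $W^{2,2}$ solution of (2) near the origin with
$$u=v+O(r^{\gamma+\delta}),\qquad |D^2u|\le Cr^{\gamma-2}.\tag{24}$$
The rescaling $u(Rx)/R^2$ gives a solution in $B_1$. This proves (b). ∎

**An example in every dimension.** For $k>1$, take
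$$G_1(M)=k^2M_{11}+M_{22},\qquad G_2(M)=M_{11}+k^2M_{22},\qquad \gamma=\frac{\pi}{2\arctan k}.$$
Define $v=\operatorname{Re}(|x_1|+ikx_2)^\gamma$ for $|x_2|\le|x_1|$, and extend it by $v(x_2,x_1)=-v(x_1,x_2)$. This is a homogeneous solution of degree $\gamma\in(1,2)$. A similar reflection construction appears in [FR] for Bellman equations.

Take the corresponding solution (24), add $d-2$ dummy variables, and add $\sum_{j>2}M_{jj}$ to both operators. The solution lies in $W^{2,d}$ when $\gamma>2-2/d$, which holds for $k$ near $1$. Thus, in every dimension, $C^{1,1}$ regularity for (2) fails for linear operators arbitrarily close to the Laplacian. Neither (3) in [PS1] nor (O) in Theorem 2 can simply be deleted.

### 4.3. Linear operators

If $A_2=cA_1$ with $c\ge1$, Theorem 1 applies. If $A_1$ and $A_2$ are not proportional, part (b) applies.

In the remaining case, a linear change of variables reduces (2) to
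$$\Delta u=1\ \text{ in }\{u>0\},\qquad \Delta u=b\ \text{ in }\{u<0\},\qquad b>1.$$
We adapt the construction of [AW]. Let $q=x_1^2-x_2^2$, and seek $u=Tq+w-w(0)$, where $w$ is even in each variable and vanishes on $\partial B_1$.

Replace the jump by a continuous function of $u$ with values in $[1,b]$, and apply Schauder's fixed point theorem. Passing to the limit with the uniform $W^{2,p}$ bounds gives a solution with $1\le\Delta u\le b$, $u(0)=0$ and $Du(0)=0$.

Put
$$m(r)=\frac1{\pi r^2}\int_0^{2\pi}u(r,\theta)\cos2\theta\,d\theta.$$
The interior BMO estimate for $D^2w$, together with the symmetries, gives $|u-m(r)q|\le Cr^2$ on $B_r$ for $r\le1/2$. The constant is independent of $T$. Also $m(1/2)\ge T-C$. Green's formula gives
$$r\,m'(r)=\frac1{\pi r^4}\int_{B_r}q\,\Delta u.$$

When $m(r)$ is large, $u$ and $q$ have the same sign on all but a small fraction of $B_r$. The right side is then close to $(1-b)/(2\pi)<0$. For large $T$, it follows that $m(r)\to\infty$ as $r\to0$. Hence $u$ is not $C^{1,1}$ at the origin. This proves (c). ∎
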